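\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\R}{\mathrm{R}}
\newcommand{\MCorQ}{\underline{\mathrm{M}}\mathrm{Cor}^{\mathbb{Q}}}
\newcommand{\MCorls}{\underline{\mathrm{M}}\mathrm{Cor}^{\mathbb{Q},\mathrm{ls}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
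\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{A short proof of blow-up invariance for sheaves with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koizumi proved that the cohomology of a Nisnevich sheaf on $\mathbb{Q}$-modulus pairs is unchanged by normal crossings blow-ups inside the divisor, assuming cohomological cube invariance, affine vanishing and left continuity.
We give a shorter proof.
The Mayer--Vietoris sequence reduces the theorem to splitting sections between the two charts of the blown-up plane, and we split them using the map $(x,y)\mapsto(x^N,y^N)$.
As a complement, we show that the affine vanishing hypothesis can be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Voevodsky's category of motives sees only those cohomology theories for which the affine line is contractible.
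Hodge and Hodge--Witt cohomology are not of this kind, and the \emph{motives with modulus} of Kahn--Miyazaki--Saito--Yamazaki \cite{KMSY1,KMSY3} were designed to accommodate them.
In that theory one works with pairs $\cX=(X,D_X)$, where the divisor $D_X$ bounds poles or ramification, and homotopies are parametrized by $\bcube=(\bP^1,[\infty])$.

A blow-up with center in $|D_X|$ is invertible in the category of such pairs, so it does not change the sections of a sheaf.
Whether it preserves the higher cohomology of suitable cube invariant sheaves was asked in \cite[Question 2]{KMSY1}.
Positive answers were given by Binda--R\"ulling--Saito \cite[Theorem 2.12]{BRS} for centers in the smooth part of a reduced divisor, and by Kelly--Miyazaki \cite[Theorem 6.1]{KM} for differential forms.
R\"ulling--Saito \cite[Section 6.9]{RS} found a counterexample to the general statement.
Koizumi \cite{Koi} then obtained a general criterion by allowing $D_X$ to have rational coefficients.
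To state it, let $\MCorQ$ be the resulting category, and let $\MCorls$ consist of the pairs in which $X$ is smooth and $|D_X|$ is a simple normal crossings divisor.

\begin{definition}
Koizumi's conditions on a Nisnevich sheaf $F$ on $\MCorQ$ are the following, each required for every $\cX\in\MCorls$.
\begin{enumerate}
\item[(CI)] \emph{Cohomological cube invariance}: pullback gives $\RGamma(X,F_\cX)\simeq\RGamma(X\times\bP^1,F_{\cX\otimes\bcube})$.
\item[(AV)] \emph{Affine vanishing}: $\R^i\pr_{1,*}F_{\cX\otimes(\bA^1,E_1)\otimes\cdots\otimes(\bA^1,E_n)}=0$ for $i>0$ and all $\mathbb{Q}$-divisors $E_1,\dots,E_n\geq0$ on $\bA^1$.
\item[(LC)] \emph{Left continuity}: $\colim_{\varepsilon\to0}F(X,(1-\varepsilon)D_X)\to F(\cX)$ is bijective.
\end{enumerate}
\end{definition}

Our purpose is to give a short proof of his theorem.

\begin{theorem}[{Koizumi \cite[Theorem 1.4]{Koi}}]\label{main}
Suppose that $F$ satisfies \textup{(CI)}, \textup{(AV)} and \textup{(LC)}.
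Take $\cX\in\MCorls$, and let $\varphi$ be the blow-up of $X$ along a smooth closed subscheme $Z\subset|D_X|$ having simple normal crossings with $|D_X|$.
Then $F_\cX\simeq\R\varphi_*F_{\Bl_Z\cX}$.
In particular, pullback gives an isomorphism
\[
\RGamma(X,F_\cX)\xrightarrow{\ \sim\ }\RGamma(\Bl_ZX,F_{\Bl_Z\cX}).
\]
\end{theorem}

Shiho \cite{Shi} applied this theorem to Hodge--Witt sheaves, and Koizumi--Miyazaki--Saito \cite[Theorem 8.28]{KMS} used it in their study of reciprocity sheaves.
Both papers quote it from \cite{Koi}, which contains the only earlier proof that we know.

The essential case is the blow-up $B$ of $\bA^2$ at the origin.
Both $B$ and $\bP^1\times\bA^1$ are unions of two affine planes meeting in $\mathbb{G}_m\times\bA^1$.
By Mayer--Vietoris, this alone settles all degrees $\geq2$.
In degree $1$ we must write a section on the overlap as a sum of sections on the two planes.
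On $\bP^1\times\bA^1$ this is possible by (CI).
We carry the decomposition over to $B$ by noting that, on the overlap, the endomorphism $(x,y)\mapsto(x^N,y^N)$ of $B$ factors through $\bP^1\times\bA^1$.

The idea of comparing a ramified cover of $B$ with $\bP^1\times\bA^1$ by a monomial map, and of descending by transfers of coprime degrees, is Koizumi's.
The simplification comes from reducing to sections first, and from using $B$ itself as the cover.
We thereby avoid the auxiliary toric surfaces of \cite[Lemma 3.3]{Koi}, the comparison of sheaves on $\bP^1$ over a henselian base \cite[Lemma 3.1]{Koi}, the division argument tying the modulus to the degree \cite[Lemma 3.2]{Koi}, and the passage to a limit of torsion cohomology groups \cite[Lemma 3.4]{Koi}.
Transfers and (LC) are applied only to sections.
The reduction to the plane is the one in \cite{BRS,Koi}; we include it in full.
Power maps are a familiar tool for toric vanishing theorems \cite{Fuj}, and the splitting of sections is analogous to the Laurent decomposition in Tate's acyclicity theorem \cite{Tat}.

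With more work, the same factorization removes one of the hypotheses.

\begin{theorem}\label{noAV}
The conclusion of Theorem~\ref{main} holds if $F$ satisfies only \textup{(CI)} and \textup{(LC)}.
\end{theorem}

The proof of Theorem~\ref{main} is complete at the end of \Cref{sec:main}.
Theorem~\ref{noAV} is proved afterwards, in \Cref{sec:noAV}.

\subsection*{Conventions}
Schemes are separated and of finite type over a perfect field $k$.
Sheaves, stalks and cohomology refer to the Nisnevich topology, for which direct images under finite morphisms are exact.
\emph{Coordinates} on $X$ are the components of an \'etale map $X\to\bA^d$.

\section{Preliminaries}

This section fixes notation; see \cite{KMSY1} and \cite[Section 2]{Koi} for the definitions.

\subsection{Modulus pairs}

An object $\cX=(X,D_X)$ of $\MCorQ$ is a scheme with an effective $\mathbb{Q}$-Cartier divisor, the \emph{modulus}, whose complement $X^\circ$ is smooth.
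A morphism $\cX\to\cY$ is a finite correspondence from $X^\circ$ to $Y^\circ$ such that the normalized closure in $X\times Y$ of each component is proper over $X$ and satisfies $\pr_1^*D_X\geq\pr_2^*D_Y$.
One puts $\cX\otimes\cY=(X\times Y,\pr_1^*D_X+\pr_2^*D_Y)$.
An additive presheaf $F$ on $\MCorQ$ is a \emph{Nisnevich sheaf} if each $F_\cX\colon U\mapsto F(U,D_X|_U)$ is a sheaf on the small Nisnevich site of $X$.

We use three kinds of morphisms.
\begin{enumerate}
\item[(M1)] A map $f\colon X\to Y$ with $f(X^\circ)\subset Y^\circ$ and $D_X\geq f^*D_Y$ is called \emph{ambient}.
Its graph induces $f^*\colon F(\cY)\to F(\cX)$.
\item[(M2)] If $f$ is finite flat of degree $d$ and $D_X=f^*D_Y$, the transposed graph induces a transfer $f_*\colon F(\cX)\to F(\cY)$.
It commutes with \'etale base change on $Y$, and $f_*f^*=d$.
\item[(M3)] For a blow-up $\varphi$ with center $Z\subset|D_X|$, put $\Bl_Z\cX=(\Bl_ZX,\varphi^*D_X)$.
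The graph of $\varphi$ and its transpose are mutually inverse, also after \'etale base change.
Hence $F_\cX=\varphi_*F_{\Bl_Z\cX}$.
\end{enumerate}
The condition that $Z$ have \emph{simple normal crossings} with $|D_X|$ means that, Zariski locally, there are coordinates in which $|D_X|$ is a union and $Z$ is an intersection of coordinate hyperplanes.

\subsection{Relative cohomology}\label{sec:rel}

Fix a Nisnevich sheaf $F$, a pair $\cS=(S,D_S)\in\MCorls$, and a point $z$ of an \'etale $S$-scheme.
For $\cY\in\MCorls$, put
\[
h^i(\cY)=(\R^i\pr_{1,*}F_{\cS\otimes\cY})_z=\colim_U\mathrm{H}^i(U\times Y,F_{\cS\otimes\cY}),
\]
where $U$ runs over the Nisnevich neighborhoods of $z$.
These groups have Mayer--Vietoris sequences for open covers of $Y$, and (M1)--(M3) apply to $h^0$.
Call $\cY$ \emph{acyclic} if $h^i(\cY)=0$ for $i>0$.
Condition (CI) gives $h^i(\cY\otimes\bcube)\simeq h^i(\cY)$.
Condition (AV) implies that an affine space with modulus supported on the coordinate hyperplanes is acyclic.

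\section{Blow-up invariance}\label{sec:main}

In this section $F$ satisfies (CI), (AV) and (LC).
We treat the plane in two lemmas and then deduce Theorem~\ref{main}.

Fix rational numbers $a>0$ and $b\geq0$.
Let $\cB=(B,D)$ be the blow-up at the origin of
\[
\cA=(\Spec k[x,y],\ a\dv(x)+b\dv(y)),
\]
and write $\cB_\lambda=(B,\lambda D)$.
We regard $B$ as a scheme over $\bP^1$ by means of $s=x/y$.
We compare it with
\[
\cP_c=(\bP^1,[0])\otimes(\bA^1,c[0])\qquad(c\in\mathbb{Q}_{>0}),
\]
whose coordinates we denote by $(s,t)$.
For any of these pairs $\cY$, let $\cY^+$, $\cY^-$ and $\cY^\times$ be the open parts $\{s\neq\infty\}$, $\{s\neq0\}$ and $\{s\neq0,\infty\}$.
Thus
\begin{align*}
\cB^+&=(\Spec k[s,y],\ a\dv(s)+(a+b)\dv(y)),\\
\cB^-&=(\Spec k[s^{-1},x],\ b\dv(s^{-1})+(a+b)\dv(x)).
\end{align*}
For $N\geq1$, the map $(x,y)\mapsto(x^N,y^N)$ lifts to $\theta\colon B\to B$, which raises the coordinates of each chart to the $N$-th power.
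It is finite flat of degree $N^2$, with $\theta^{-1}(B^\pm)=B^\pm$ and $\theta^*D=ND$.

\begin{lemma}\label{factor}
Let $0<\varepsilon<1$ be rational, let $c=(1-\varepsilon)(a+b)$, and let $N\geq(c+1)/(\varepsilon a)$.
There are an ambient morphism $\psi\colon\cB_N\to\cP_c$ over $\bP^1$ and an ambient morphism $g\colon\cP_c^\times\to\cB_{1-\varepsilon}^\times$ such that $\theta=g\circ\psi$ on $B^\times$.
\end{lemma}

\begin{proof}
Put $m=\lceil Na/(a+b)\rceil$ and $n=N-m\geq0$.
Using the coordinates $(s,y)$ on $B^\times$, define
\[
\psi=(s,\,x^my^n),\qquad g(s,t)=(s^N,\,s^{-m}t).
\]
Since $x^my^n=s^my^N$, we have $g\circ\psi=\theta$.
The map $g$ is ambient because it pulls $c\dv(y)$ back to $c\dv(t)$.
Since $s^*[0]\leq\dv(x)$ on $B$, the pullback by $\psi$ of the modulus of $\cP_c$ is at most $(cm+1)\dv(x)+cn\dv(y)$.
This is at most $ND$, because
\[
cm+1\leq(1-\varepsilon)Na+c+1\leq Na,\qquad cn\leq Nb.\qedhere
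\]
\end{proof}

\begin{lemma}\label{plane}
The pair $\cB$ is acyclic.
\end{lemma}

\begin{proof}
Say that an element of $h^0(\cY^\times)$ \emph{splits} if it lies in the image of $h^0(\cY^+)\oplus h^0(\cY^-)$.
For $\cY=\cB$ or $\cP_c$, both $\cY^+$ and $\cY^-$ are acyclic by (AV), so Mayer--Vietoris gives
\[
h^1(\cY)\simeq h^0(\cY^\times)/\{\text{split elements}\},\qquad h^i(\cY)\simeq h^{i-1}(\cY^\times)\quad(i\geq2).
\]
The pair $\cP_c$ is acyclic by (CI) and (AV).
Hence every element of $h^0(\cP_c^\times)$ splits.
Moreover $\cB^\times\simeq\cP_{a+b}^\times$ via $t=y$, so $h^i(\cB)\simeq h^i(\cP_{a+b})=0$ for $i\geq2$.

It remains to split a given $\alpha\in h^0(\cB^\times)$.
By (LC), it is the image of some $\beta\in h^0(\cB_{1-\varepsilon}^\times)$ with $0<\varepsilon<1$.
(Condition (LC) shrinks $D_S$ as well, and we enlarge it again.)
For every large $N$, Lemma~\ref{factor} gives
\[
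\theta^*\alpha=\psi^*g^*\beta\quad\text{in }h^0(\cB_N^\times).
\]
The element $g^*\beta\in h^0(\cP_c^\times)$ splits.
The maps $\psi^*$ and $\theta_*$ are defined on both charts and commute with restriction, so they preserve split elements.
Therefore $N^2\alpha=\theta_*\psi^*g^*\beta$ splits.
Likewise $(N+1)^2\alpha$ splits, and hence so does $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (M3), we must show that $\R^i\varphi_*F_{\Bl_Z\cX}=0$ for $i>0$.
This is local on $X$ and clear outside $Z$.
Near a point of $Z$, choose coordinates $x_1,\dots,x_d$ such that $D_X=\sum_j a_j\dv(x_j)$ and $Z$ has ideal $I=(x_1,\dots,x_r)$.
As $Z\subset|D_X|$, we can arrange that $a_1>0$.
We use induction on $r$.
For $r=1$, the map $\varphi$ is an isomorphism.

Let $r=2$, and suppose first that $\cX=\cS\otimes\cA$ and that $Z$ is the zero section $\iota\colon S\to S\times\bA^2$.
For every $z$, the maps $h^i(\cA)\to h^i(\cB)$ are bijective: for $i=0$ by (M3), and for $i>0$ by (AV) and Lemma~\ref{plane}.
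So the cone $C$ of $F_\cX\to\R\varphi_*F_{\Bl_Z\cX}$ satisfies $\R\pr_{1,*}C=0$.
Since $C$ is supported on the zero section, $C\simeq\iota_*\R\pr_{1,*}C=0$.

The general case with $r=2$ follows by a standard construction (cf.\ \cite[Lemma 3.2.28]{MV}, \cite[Lemma 8]{KS}).
Put $\cS=(Z,\sum_{j>2}a_j\dv(x_j|_Z))$ and $(a,b)=(a_1,a_2)$, and form $W=X\times_{\bA^{d-2}}Z$ using $x_3,\dots,x_d$.
The maps
\[
X\xleftarrow{\ \pr_1\ }W\xrightarrow{\ (\pr_2,x_1,x_2)\ }Z\times\bA^2
\]
are \'etale, and $\cX$ and $\cS\otimes\cA$ induce the same modulus and the same center on $W$.
Thus the higher direct images vanish on $W$.
The diagonal is a section of $W\to X$ over $Z$, so $W$ and $X-Z$ form a Nisnevich cover of $X$.

Let $r\geq3$, and put $J=(x_1,x_2)$.
The blow-up $\pi\colon\cY\to\cX$ of the product $IJ$ is both the blow-up of $J\cO$ on $\Bl_IX$ and the blow-up of $I\cO$ on $\Bl_JX$ \cite[Tag 080A]{Stacks}.
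On the $x_j$-chart of $\Bl_IX$ we have $J\cO=x_j\cdot(x_1/x_j,x_2/x_j)$.
After discarding the invertible factor, this center is empty or of codimension $2$, and it lies in the strict transform of $\{x_1=0\}$.
On the $x_j$-chart of $\Bl_JX$ we have $I\cO=(x_j,x_3,\dots,x_r)$, a center of codimension $r-1$ in the exceptional divisor.
Both centers lie in the modulus since $a_1>0$, and both have simple normal crossings with it, since it is monomial in the chart coordinates.
The induction hypothesis therefore applies to $\cY\to\Bl_I\cX$, to $\cY\to\Bl_J\cX$ and to $\Bl_J\cX\to\cX$.
It gives
\[
\R\varphi_*F_{\Bl_I\cX}\simeq\R\pi_*F_\cY\simeq F_\cX.\qedhere
\]
\end{proof}

\section{Removing affine vanishing}\label{sec:noAV}

In this section we prove Theorem~\ref{noAV}, so $F$ is only assumed to satisfy (CI) and (LC).
We keep the notation of \Cref{sec:main}.
Let $E\subset B$ be the exceptional curve, and let $L=s^{-1}(0)$ and $L'=s^{-1}(\infty)$, so that $D=aL+bL'+(a+b)E$.
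For an effective $\mathbb{Q}$-divisor $\Delta$ supported on these curves and for $i>0$, put
\[
K^i(\Delta)=\bigl(\R^i\varphi_*F_{\cS\otimes(B,\Delta)}\bigr)_{(z,0)},\qquad\varphi\colon S\times B\to S\times\bA^2.
\]
The proof of Theorem~\ref{main} used (AV) only in the case $\cX=\cS\otimes\cA$.
It is thus enough to show that $K^i(D)=0$.

We now need transfers on cohomology.
For $f$ as in (M2), the composite $F_\cY\to f_*F_\cX\to F_\cY$ is multiplication by $d$, and the direct image functor is exact.
So the kernel of $f^*$ on cohomology is killed by $d$.
In particular, $N^2$ kills the kernel of $\theta^*\colon K^i(D)\to K^i(ND)$, since $\theta$ covers a finite endomorphism of $\bA^2$ under which the origin is its own only preimage.

The next lemma is a counterpart of \cite[Theorem 2.12]{BRS} for the plane.
It uses only (CI).

\begin{lemma}\label{reduced}
We have $K^i(L+E)=0$ for $i>0$.
\end{lemma}

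\begin{proof}
Let $\Sigma=\{xv=yu\}\subset\bP^2_{[x:y:w]}\times\bP^1_{[u:v]}$ be the blow-up of $\bP^2$ at $[0:0:1]$.
It is a $\bP^1$-bundle over $\bP^1$.
For any section $T$, the pair $(\Sigma,T+\{u=0\})$ is, Zariski locally on the base $(\bP^1,\{u=0\})$, a product with $\bcube$.
It is therefore acyclic by two applications of (CI).

Let $H=\{x=0\}\subset\bP^2$, and consider
\[
[uu':uv'+vu':vv']\colon\bP^1\times\bP^1\to\bP^2,\qquad
[wu:wv+xu:yv]\colon\Sigma\to\bP^2.
\]
Each map is given by three sections, without common zero, of the ample bundle $\cO(1,1)$.
The self-intersection numbers are $2$ and $3$, so the maps are finite flat of these degrees.
They pull $(\bP^2,H)$ back to the acyclic pairs $\bcube\otimes\bcube$ and $(\Sigma,\{w=0\}+\{u=0\})$.
Hence $h^i(\bP^2,H)$ is killed by $2$ and by $3$ for $i>0$, and $(\bP^2,H)$ is acyclic.

The blow-up of $(\bP^2,H)$ at $[0:0:1]$ is the acyclic pair $(\Sigma,E+\{u=0\})$.
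Its higher direct images are supported on the center, so (M3) gives an exact sequence
\[
h^i(\Sigma,E+\{u=0\})\to K^i(L+E)\to h^{i+1}(\bP^2,H),
\]
whose outer terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noAV}]
Let $i>0$.
Higher direct images commute with filtered colimits, so by (LC) each element of $K^i(D)$ comes from some $K^i((1-\varepsilon)D)$.
It suffices to show that
\begin{equation}\label{pull}
\theta^*\colon K^i((1-\varepsilon)D)\to K^i(ND)
\end{equation}
is zero for all $N$ as in Lemma~\ref{factor}, since the element is then killed by $N^2$ and by $(N+1)^2$.
Let $c$, $\psi$ and $g$ be as in the proof of that lemma, and note that $Na\geq1$.

Let $\cY$ be one of $\cB_{1-\varepsilon}$, $\cB_N$ and $\cP_c$.
In the last case let $E$ denote the curve $\{t=0\}$.
In each case $s$ identifies $E$ with $\bP^1$.
Let $\cY^\flat$ be obtained by deleting the component $E$ from the modulus.
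The complex $[F_{\cS\otimes\cY^\flat}\to F_{\cS\otimes\cY}]$, placed in degrees $-1$ and $0$, is exact outside $S\times E$.
Write $G(\cY)$ for its restriction to $S\times E=S\times\bP^1$.
For a complex $G$ on $S\times\bP^1$, put $\mathbb{H}^i(G)=(\R^i\pr_{1,*}G)_z$.
For $\lambda=1-\varepsilon$ and $\lambda=N$ we obtain exact sequences
\begin{equation}\label{cone}
K^i(\lambda aL+\lambda bL')\to K^i(\lambda D)\to\mathbb{H}^i(G(\cB_\lambda)).
\end{equation}
For $\cY=\cP_c$, condition (CI) shows that the derived direct image of our two-term complex on $S\times\bA^1$ is again concentrated in degrees $-1$ and $0$.
Taking the stalk at $(z,0)$ gives $\mathbb{H}^i(G(\cP_c))=0$.

The maps $\theta$, $\psi$ and $g$ remain ambient for the pairs $\cY^\flat$.
On $E$, the map $\psi$ induces the identity, while $\theta$ and $g$ induce $\rho\colon s\mapsto s^N$.
Thus $\theta$ gives a morphism $\rho^{-1}G(\cB_{1-\varepsilon})\to G(\cB_N)$, compatible with \eqref{cone}.
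Over $S\times\mathbb{G}_m$ it factors through $\psi^*\colon G(\cP_c)\to G(\cB_N)$.
Let $j\colon S\times\mathbb{G}_m\to S\times\bP^1$ be the inclusion, and put $G_!=j_!j^{-1}G(\cB_{1-\varepsilon})$.
Since $\rho^{-1}$ commutes with extension by zero, adjunction shows that $\rho^{-1}G_!\to G(\cB_N)$ factors through $G(\cP_c)$ on all of $S\times\bP^1$.
Hence the composite
\[
\mathbb{H}^i(G_!)\to\mathbb{H}^i(G(\cB_{1-\varepsilon}))\xrightarrow{\ \theta^*\ }\mathbb{H}^i(G(\cB_N))
\]
is zero.
The first arrow is surjective, because $G(\cB_{1-\varepsilon})/G_!$ lies in degrees $\leq0$ and is supported on $S\times\{0,\infty\}$, which is finite over $S$.
So the second arrow is zero.
By \eqref{cone}, the image of \eqref{pull} comes from $K^i(NaL+NbL')$.

Similarly, $K^i(0)\to K^i(NaL+NbL')$ is surjective.
Indeed, the cone of the underlying map of sheaves lies in degrees $\leq0$ and is exact outside $S\times(L\cup L')$, which is finite over $S\times\bA^2$.
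The image of \eqref{pull} therefore comes from $K^i(0)$.
Since $L+E\leq ND$, the map $K^i(0)\to K^i(ND)$ factors through $K^i(L+E)$, which vanishes by Lemma~\ref{reduced}.
\end{proof}

\end{document}
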